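\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\PowProd}{\mathsf{PowProd}}
\newcommand{\ETR}{\mathsf{ETR}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\title{Interval Strategies in One-Counter MDPs:\\ From the Theory of the Reals to Arithmetic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-counter Markov decision processes (OC-MDPs) equip a finite MDP with a counter. Ajdar\'ow, Main, Novotn\'y and Randour introduced open-ended and cyclic \emph{interval strategies} for them. Using the theory of the reals, they placed verification and realisability in $\PSPACE$, without matching lower bounds.

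We improve every upper bound in their classification. Verification reduces to the sign of a single arithmetic circuit ($\PosSLP$). This holds for all ultimately periodic strategies compressed by a grammar, for which it is optimal, and it covers the exact termination problem for quasi-birth-death processes. For open-ended strategies, verification is equivalent to finding the sign of an entry of a product of matrix powers. Realisability by randomised strategies is complete for the existential theory of the reals in all variants. Realisability by pure strategies is $\NP$-hard and lies in $\NP^{\PosSLP}$.
\end{abstract}

\section{Introduction}

A \emph{one-counter Markov decision process} (OC-MDP,~\cite{BBEKW}) is a finite MDP whose actions change a counter by at most one. A play stops when the counter hits zero or, in the \emph{bounded} variant, a given upper bound. The controller wants to visit a target state (\emph{state-reachability}) or to hit zero in a target state (\emph{selective termination}). Optimising the latter over all strategies is at least as hard as the positivity problem for linear recurrences~\cite{PB}. This motivates the study of strategies with short descriptions.

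\paragraph{Interval strategies.}
Ajdar\'ow, Main, Novotn\'y and Randour~\cite{AMNR} consider strategies that see only the current state and the interval of a partition in which the counter lies. The partition is finite for \emph{open-ended} interval strategies (OEISs) and periodic for \emph{cyclic} ones (CISs). \emph{Verification} asks whether a given strategy meets a probability threshold. \emph{Realisability} asks whether some strategy of a prescribed shape does. Their upper bounds are recalled in Table~\ref{tab}. Their lower bounds are square-root-sum-hardness and, for realisability of selective termination, $\NP$-hardness.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
\multicolumn{2}{|c|}{} & Bounded OEIS & Unbounded OEIS & CIS & Compressed\\
\hline\hline
Verification & \cite{AMNR} & $\mathsf P^{\PosSLP}$ & co-$\ETR$ & co-$\ETR$ & --\\
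\cline{2-6}
Thms.~\ref{thm:ver}, \ref{thm:oeis}, \ref{thm:verhard} & here & \multicolumn{2}{c|}{$\equiv\PowProd$} & $\le\PosSLP$ & $\equiv\PosSLP$\\
\hline
Pure realisability & \cite{AMNR} & $\NP^{\PosSLP}$ & $\NP^{\ETR}$ & $\NP^{\ETR}$ & --\\
\cline{2-6}
Thm.~\ref{thm:real} & here & \multicolumn{2}{c|}{$\NP^{\PowProd}$} & \multicolumn{2}{c|}{$\NP^{\PosSLP}$}\\
\hline
Rand.\ realisability & \cite{AMNR} & $\NP^{\ETR}$ & $\PSPACE$ & $\PSPACE$ & --\\
\cline{2-6}
Thms.~\ref{thm:real}, \ref{thm:realhard} & here & \multicolumn{4}{c|}{$\ETR$-complete}\\
\hline
\end{tabular}
\caption{Old and new bounds, valid for both objectives. The symbols $\le$ and $\equiv$ refer to polynomial-time many-one reductions. We have $\PowProd\le\PosSLP$ and $\PosSLP\in\ETR\cap\text{co-}\ETR$.}\label{tab}
\end{table}

\paragraph{Our contributions.}
We work with \emph{compressed strategies}, a common generalisation of OEISs and CISs. Our main algorithmic result reduces their verification to one instance of $\PosSLP$, the problem of deciding whether an arithmetic circuit computes a positive integer.

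The probabilities involved are irrational in general, so an exact comparison needs exponentially many correct bits from polynomially many operations. Cutting off the counter at an exponential height does not deliver them, because the drift of the counter may be zero or extremely small. We instead let the process die with a doubly exponentially small probability at each step, and read the termination probabilities off the sign function of a matrix. Non-negativity confines the eigenvalues of this matrix to two sectors. In these sectors, a rescaled Newton iteration takes the square root of the range of the moduli at every step.

For OEISs, bounded or not, we identify the complexity of verification exactly. It is that of $\PowProd$, the sign problem for products of matrix powers with binary exponents.

For randomised realisability, we remove the quantifier alternation of~\cite{AMNR} and prove a matching lower bound. The lower bound needs only one interval and a counter that always decreases. The same construction shows that pure realisability is $\NP$-hard for state-reachability too.

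Two gaps remain. Verification of CISs lies between $\PowProd$ and $\PosSLP$, and we do not know whether these problems are equivalent. Pure realisability lies between $\NP$ and the classes in Table~\ref{tab}. By~\cite{AMNR}, placing it in $\NP$ would place the square-root-sum problem in $\NP$.

\paragraph{Related work.}
OC-MDPs without choices are quasi-birth-death processes. Etessami, Wojtczak and Yannakakis~\cite{EWY} showed that comparing their termination probabilities with a rational is square-root-sum-hard. These probabilities can be approximated in time polynomial in the input and the number of bits~\cite{EWY,SEY}. To our knowledge, the best upper bound for exact comparison came from the theory of the reals. A reduction to $\PosSLP$ was known for the different model of branching processes~\cite{ESY}. Like that work and~\cite{Tiwari}, we combine fast convergence with a separation bound.

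Two recent preprints~\cite{Meiburg,OpenAI} place the relevant fragments of the theory of the reals in the counting hierarchy, and hence all problems of~\cite{AMNR}. We do not use them, and they do not imply our bounds. For comparison, \cite{Meiburg} puts $\ETR$ in the fourth level and $\PosSLP$ in $\mathsf{BPP}^{\mathsf{PP}}$.

The problem $\PowProd$ extends the single-power problem of~\cite{GOW}. Our $\ETR$-hardness proof follows the idea, used for parametric Markov chains in~\cite{JKPW}, of writing a polynomial as a reachability probability. The new difficulty is that different states of an MDP cannot share a parameter. Other borrowed tools are credited where they appear.

\paragraph{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:strat} contain the definitions. Section~\ref{sec:exit} describes the value of a strategy by equations. Sections~\ref{sec:ver} and~\ref{sec:real} prove the upper bounds, and Section~\ref{sec:low} the lower bounds.

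\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We let $\eps_h=2^{-2^h}$, so that $\eps_{h+1}=\eps_h^2$. For a matrix $Y$, $\|Y\|$ is the largest absolute row sum and $\sr(Y)$ is the spectral radius. If $Y$ has dimension $s$, $\max(1,\|Y\|)\le H$ and $\sr(Y)\le1-2\kappa$ with $\kappa>0$, then
\begin{equation}\label{eq:power}
\|Y^m\|\le s\,(2H/\kappa)^s(1-\kappa)^m .
\end{equation}
This follows from Cauchy's formula on the circle $|z|=1-\kappa$. On it, $|\det(zI-Y)|\ge\kappa^s$ and every cofactor of $zI-Y$ has modulus at most $(2H)^{s-1}$.

\paragraph{One-counter Markov decision processes.}
An OC-MDP has a finite set $Q$ of states. We let $n=|Q|$ and assume $n\ge3$. Each state $q$ has a non-empty finite set of actions. Each action $a$ of $q$ has a rational distribution $\delta(q,a)$ over $Q$ and a weight $w(q,a)\in\{-1,0,1\}$. Fix a bound $r$, either infinite or given in binary. In a configuration $(q,k)$ with $0<k<r$, action $a$ leads to $(p,k+w(q,a))$ with probability $\delta(q,a)(p)$. We call $k$ the \emph{level}. Configurations at levels $0$ and $r$ are absorbing.

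\paragraph{Objectives.}
For $T\subseteq Q$, selective termination asks to reach $T\times\{0\}$, and state-reachability asks to reach $T$ at any level. As observed in~\cite{AMNR}, the latter amounts to reaching $T\times\{0,r\}$ once all actions in $T$ are made self-loops of weight $-1$. For upper bounds we therefore assume that the goal is to reach $(T\times\{0\})\cup(T'\times\{r\})$, where $T'\in\{\emptyset,T\}$.

\paragraph{Arithmetic circuits.}
Reductions are polynomial-time and many-one. The problem $\PosSLP$~\cite{ABKM} asks whether a circuit over $\{1,+,-,\times\}$ computes a positive integer. We may allow rational constants and divisions by non-zero values: one tracks numerators and denominators, and multiplies the two at the end. The number $\eps_h$ has a circuit of size $O(h)$. The determinant has polynomial-time constructible algebraic branching programs~\cite{MV}, so matrix inversion has polynomial-size circuits.

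\paragraph{Power products.}
A \emph{power product} is an expression $\alpha M_1^{e_1}\cdots M_d^{e_d}\beta$. Here $\alpha$ is a row, $\beta$ is a column and the $M_i$ are square matrices, all with explicit rational entries, and the $e_i$ are natural numbers in binary. The problem $\PowProd$ asks whether a power product is non-negative. It reduces to $\PosSLP$ by repeated squaring.

\paragraph{Theory of the reals.}
The class $\ETR$ consists of the problems that reduce to the truth of existential sentences over $(\mathbb R,+,\times,<)$. It is closed under non-deterministic reductions (see~\cite{EHM}). We call a real number attached to an input \emph{definable} if it is the unique solution of a prenex formula of polynomial length with a bounded number of quantifier blocks.

\begin{lemma}\label{lem:sep}
A non-zero definable number $x$ satisfies $\eps_h\le|x|\le1/\eps_h$, where $h$ is a fixed polynomial in the input size.
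\end{lemma}
\begin{proof}
Quantifier elimination with a bounded number of blocks~\cite[Thm.~14.16]{BPR} gives an equivalent quantifier-free formula whose integer polynomials have singly exponential degree and bit-size. Being an isolated solution, $x$ is a root of one of its non-zero polynomials. Cauchy's root bounds give the claim.
\end{proof}

\section{Compressed strategies and decision problems}\label{sec:strat}

A \emph{rule} gives each state a distribution over its actions. It is \emph{pure} if all these distributions are Dirac. A memoryless strategy is a word of length $r-1$ whose $k$th letter is the rule used at level $k$.

A \emph{compressed word} is a finite word given by an acyclic context-free grammar with one production per non-terminal. We assume that right-hand sides have length at most two. Powers, prefixes and suffixes of a compressed word, specified by binary numbers, can be compressed in polynomial time~\cite{Lohrey}.

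A \emph{template} is a compressed word of length $r-1$ if $r$ is finite. If $r=\infty$, it is a word $uv^\omega$ with $u,v$ compressed and $v$ non-empty. A \emph{compressed strategy} is a template together with a rule for each letter. OEISs have templates $a_1^{m_1}\cdots a_d^{m_d}$, with $m_d=\omega$ if $r=\infty$. CISs have templates $(a_1^{m_1}\cdots a_d^{m_d})^\omega$.

All problems take an OC-MDP, a bound, an objective, a rational threshold $\theta$ and an initial configuration $(q_0,k_0)$ with $k_0$ in binary. We assume $0<k_0<r$, the other cases being trivial. The \emph{value} of a strategy is the probability of the objective from $(q_0,k_0)$.
\begin{itemize}
\item \emph{Verification} asks whether a given strategy with rational rules has value at least $\theta$.
\item \emph{Fixed-template realisability} asks whether some choice of rules for a given template has value at least $\theta$. For OEISs and CISs this is the fixed-interval problem of~\cite{AMNR}.
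\item \emph{Parameterised realisability}, for OEISs or CISs, also lets us choose the template, subject to a unary bound on $d$ and a binary bound on the finite $m_i$.
\end{itemize}
Both realisability problems have a pure and a randomised version.

\section{Summarising induced Markov chains}\label{sec:exit}

We express the value through the least solution of a polynomial system (Section~\ref{sec:eqs}), and single out that solution by an existential formula (Section~\ref{sec:least}). Throughout, the process is \emph{killed} with probability $\eta\in[0,1]$ before each step. We write $\val(\eta)$ for the resulting value, so the true value is $\val(0)$. Section~\ref{sec:kill} shows that a very small positive $\eta$ is harmless.

\subsection{Exit matrices}\label{sec:eqs}

For a letter with rule $\tau$ and $i\in\{-1,0,1\}$, let
\[
P_i[q,p]=(1-\eta)\sum_{a\,:\,w(q,a)=i}\tau(q)(a)\,\delta(q,a)(p).
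\]
Place a word $u$ of length $m\ge1$ on levels $1,\dots,m$ and stop the process when it leaves them. Four $n\times n$ \emph{exit matrices}, indexed by the first and last state, record the probabilities of the outcomes:
\begin{center}
\begin{tabular}{c|cc}
& stop at level $0$ & stop at level $m+1$\\\hline
start at level $1$ & $A_u$ & $B_u$\\
start at level $m$ & $C_u$ & $D_u$
\end{tabular}
\end{center}
For the empty word we set $B=C=I$ and $A=D=0$. For an infinite word we keep the definition of $A$ and set $B=C=D=0$. For a concatenation $uv$ with $u$ finite, $X^-_{u,v}$ and $X^+_{u,v}$ record the probabilities of leaving $uv$ at the bottom and at the top when starting at level $|u|$.

The composition rule below is a form of Redheffer's star product~\cite{Redheffer}. It plays the role of the compressed Markov chain of~\cite{AMNR}.

\begin{lemma}\label{lem:eqs}
The following hold, where ``least'' means least non-negative.
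\begin{enumerate}
\item For a letter, $A=C$ and $B=D$ are the least solutions of $A=P_{-1}+P_0A$ and $B=P_1+P_0B$.
\item The matrices $X^\pm=X^\pm_{u,v}$ are the least solutions of
\[X^-=C_u+D_uA_vX^-,\qquad X^+=D_uB_v+D_uA_vX^+.\]
Moreover,
\begin{align*}
A_{uv}&=A_u+B_uA_vX^-, & B_{uv}&=B_uB_v+B_uA_vX^+,\\
C_{uv}&=C_vX^-, & D_{uv}&=D_v+C_vX^+.
\end{align*}
\item The pair $G=A_{v^\omega}$, $X=X^-_{v,v^\omega}$ is the least solution of
\begin{equation}\label{eq:G}
G=A_v+B_vGX,\qquad X=C_v+D_vGX.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
Item~1 is the usual system for reachability in a finite Markov chain. So is the system for $X^\pm$, if we observe the process initially and at each return from $v$ to $u$. The four identities follow by splitting plays at their crossings between $u$ and $v$.

Since $v^\omega=vv^\omega$, Item~2 shows that $(G,X)$ solves~\eqref{eq:G}. Let $(G',X')$ be any non-negative solution. By Item~2, $A_{v^j}\le G'$ implies $X^-_{v,v^j}\le X'$ and then $A_{v^{j+1}}\le G'$. These inequalities therefore hold for all $j\ge0$. A terminating play visits finitely many levels, so their left-hand sides converge to $G$ and $X$.
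\end{proof}

If we cut the template as $uv$ with $|u|=k_0$, then
\begin{equation}\label{eq:val}
\val(\eta)=\sum_{p\in T}X^-_{u,v}[q_0,p]+\sum_{p\in T'}X^+_{u,v}[q_0,p].
\end{equation}

\subsection{Recognising least solutions}\label{sec:least}

In~\cite{AMNR}, a least solution is bounded from below by quantifying over all solutions. We use a local criterion instead. Its ingredients are familiar from the study of monotone polynomial systems~\cite{EY,EKL}.

\begin{lemma}\label{lem:lfp}
Let $P\colon\mathbb R^s\to\mathbb R^s$ be a polynomial map with non-negative coefficients. A fixed point $x\ge0$ is the least one if and only if
\begin{enumerate}
\item[(i)] $x$ has the same support as the iterate $P^s(0)$, and
\item[(ii)] the restriction of the Jacobian $P'(x)$ to this support has spectral radius at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The least fixed point is $\mu=\lim_jP^j(0)$, and $\mu\le y$ whenever $y\ge0$ and $P(y)\le y$. The supports of the iterates increase and each determines the next, so they stabilise after $s$ steps. Thus (i) says that $x$ and $\mu$ have the same support. After deleting the zero coordinates we may assume $\mu>0$.

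Suppose $\sr(P'(\mu))>1$, and let $y\ge0$ be an eigenvector for this eigenvalue. For small $t>0$ we have $P(\mu-ty)\le\mu-ty$. This holds by first-order expansion in the coordinates where $y$ is positive, and by monotonicity in the others. It contradicts minimality, so $\mu$ satisfies (ii).

Conversely, let $x\ne\mu$ and $d=x-\mu\ge0$. Draw an edge $i\to j$ if variable $j$ occurs in $P_i$. Choose a strongly connected component $S$ such that $d_S\neq0$ and $d$ vanishes on all other components reachable from $S$. Fixing the variables outside $S$ to their values in $\mu$ gives a map $P_S$. Its least fixed point is $\mu_S$, and $x_S$ is another fixed point. Hence
\[d_S=Jd_S,\qquad\text{where}\quad J=\int_0^1P_S'(\mu_S+td_S)\,dt\le P_S'(x_S).\]
The matrix $J$ is irreducible, so the Perron--Frobenius theorem gives $d_S>0$ and $\sr(J)=1$. If $P_S$ were affine, $\mu_S-td_S$ would be a smaller non-negative fixed point for small $t>0$. So $P_S$ is not affine, and $J\ne P'_S(x_S)$ because $d_S>0$. Therefore $\sr(P'(x))\ge\sr(P_S'(x_S))>1$.
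\end{proof}

\begin{theorem}\label{thm:formula}
Given a template, one can build in polynomial time an existential formula $\Phi(\mathbf z,\eta,y)$ with the following property. For all rules $\mathbf z$, given as real vectors, and all $\eta\in[0,1]$, it holds exactly when $y=\val(\eta)$.
\end{theorem}
\begin{proof}
Cut the template at $k_0$. Collect the equations of Lemma~\ref{lem:eqs} for all letters, all concatenations and the infinite power, if there is one. We get a system $x=P(x)$ of polynomial size, whose coefficients are polynomials in $\mathbf z$ and $\eta$ with non-negative values. Each group of equations depends only on itself and on earlier groups. The least solution thus consists of the matrices in Lemma~\ref{lem:eqs}.

The formula states $x\ge0$, $x=P(x)$, Equation~\eqref{eq:val} and the two conditions of Lemma~\ref{lem:lfp}. To express (ii), note that a non-negative matrix $J$ has $\sr(J)\le1$ if and only if the monic polynomial $t\mapsto\det((1+t)I-J)$ has non-negative coefficients. Indeed, if $\sr(J)\le1$, all its roots have non-positive real part. Otherwise $\sr(J)-1$ is a positive root. These coefficients and $P^s(0)$ have polynomial-size circuits, which we encode with one existential variable per gate.
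\end{proof}

\subsection{Choosing the killing probability}\label{sec:kill}

\begin{lemma}\label{lem:kill}
For a verification instance, there are $g$ and $h$, given by fixed polynomials in its size, with the following property. Let $\gamma=\eps_g$ and $\eta=\eps_h$. If $|y-\val(\eta)|\le\gamma$, then $y-\theta+3\gamma$ is positive when $\val(0)\ge\theta$ and negative otherwise.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:formula}, $\theta-\val(0)$ is definable. Lemma~\ref{lem:sep} lets us choose $g$ so that this number is at least $5\gamma$ whenever it is positive.

Let $p_t$ be the probability of first reaching the goal at step $t$, without killing. Then $\val(\xi)=\sum_tp_t(1-\xi)^t$ is continuous and non-increasing on $[0,1]$. Hence
\[\xi^*=\max\{\xi\in[0,1]\mid\val(\xi)\ge\val(0)-\gamma\}\]
is positive. It is definable, since $\gamma$ is obtained by $g$ squarings. By Lemma~\ref{lem:sep} we can choose $h$ with $\eps_h\le\xi^*$. Then $\val(0)-2\gamma\le y\le\val(0)+\gamma$, which implies the claim.
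\end{proof}

\section{Verification}\label{sec:ver}

When $\eta>0$, the linear systems of Lemma~\ref{lem:eqs} are solved by matrix inversion. The difficulty is the non-linear system~\eqref{eq:G}. We locate the relevant eigenvalues in Section~\ref{sec:eig} and use this to approximate $G$ in Section~\ref{sec:circ}. Section~\ref{sec:comp} gives the reduction to $\PosSLP$, and Section~\ref{sec:oeis} sharpens it for OEISs.

\subsection{Locating eigenvalues}\label{sec:eig}

Let $L=n!$ and $K=L+1$. After raising a substochastic matrix to the power $L$, its eigenvalues can approach the unit circle only at $1$, and not tangentially. This is a weak form of classical results on non-negative matrices (see~\cite{KS}). We include a proof.

\begin{lemma}\label{lem:eig}
Let $X$ be a non-negative $n\times n$ matrix with $\|X\|\le1$. Every eigenvalue $\mu$ of $X^L$ satisfies $|1-\mu|\le K(1-|\mu|)$.
\end{lemma}
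\begin{proof}
We first show that every eigenvalue $\lambda$ of $X$ lies in the convex hull $\mathcal P$ of the $L$th roots of unity. A non-zero $\lambda$ is an eigenvalue of an irreducible diagonal block. Such a block is similar to a stochastic matrix times a scalar in $(0,1]$. As $0\in\mathcal P$, we may assume that $X$ is irreducible and stochastic, of dimension at most $n$.

Let $\pi$ be its stationary distribution. The flow $\pi_iX[i,j]$ is a circulation, so it is a sum of simple cycles $\Gamma$ with weights $t_\Gamma>0$. If $Xy=\lambda y$ with $y\ne0$, then
\[
\lambda=\frac{\sum_{i,j}\pi_iX[i,j]\,\bar y_iy_j}{\sum_i\pi_i|y_i|^2}
=\frac{\sum_\Gamma t_\Gamma\sum_{(i,j)\in\Gamma}\bar y_iy_j}{\sum_\Gamma t_\Gamma\sum_{i\in\Gamma}|y_i|^2}.
\]
This is a convex combination of Rayleigh quotients of cyclic shifts of order at most $n$. These shifts are unitary and their eigenvalues are $L$th roots of unity. Hence $\lambda\in\mathcal P$.

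Now let $\mu=\lambda^L$. By the symmetries of $\mathcal P$ we may assume $\lambda=se^{i\varphi}$ with $0\le\varphi\le\pi/L$. The nearest side of $\mathcal P$ gives $s\cos(\pi/L-\varphi)\le\cos(\pi/L)$, so
\[
1-s\ge\cos(\pi/L-\varphi)-\cos(\pi/L)=2\sin(\varphi/2)\sin(\pi/L-\varphi/2)\ge|1-e^{i\varphi}|/L.
\]
Thus $|1-\lambda|\le K(1-s)$, and $|1-\lambda^L|\le|1-\lambda|\sum_{j<L}s^j\le K(1-s^L)$.
\end{proof}

\subsection{A circuit for termination probabilities}\label{sec:circ}

We solve~\eqref{eq:G} with the matrix sign function, as Roberts did for Riccati equations~\cite{Roberts}. Rescaling the Newton iteration for this function is standard numerical practice~\cite[Ch.~5]{Higham}, and scalings fixed in advance appear in~\cite{BX} for the polar decomposition. Lemma~\ref{lem:eig} is what yields a worst-case bound for our matrices, whose spectrum is complex.

\begin{theorem}\label{thm:circ}
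Let $v$ be a non-empty compressed word with rational rules. Let $h$ and $\ell$ be given in unary, and let $\eta=\eps_h$. One can build in polynomial time a circuit that computes a matrix $\tilde G$ with $\|\tilde G-A_{v^\omega}\|\le\eps_\ell$.
\end{theorem}
\begin{proof}
\emph{Step 1: a block diagonalisation.}
Replace $v$ by $v^L$. This preserves $G=A_{v^\omega}$. The matrix $X$ of~\eqref{eq:G} describes the descent through one period, so it is replaced by its $L$th power. Its eigenvalues now satisfy the inequality of Lemma~\ref{lem:eig}. Let $A,B,C,D$ be the exit matrices of the new word $v$. By Items~1 and~2 of Lemma~\ref{lem:eqs}, they have polynomial-size circuits. The required inverses exist because $P_0$ and the products $D_uA_{u'}$ have norm at most $1-\eta$.

Reversing $v$ and negating all weights exchanges $A$ with $D$ and $B$ with $C$. The counterparts $\hat G,\hat X$ of $G,X$ in this mirrored process satisfy
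\[\hat G=D+C\hat G\hat X,\qquad \hat X=B+A\hat G\hat X,\]
and Lemma~\ref{lem:eig} applies to $\hat X$ in the same way. Every exit takes at least one step. So $G,X,\hat G,\hat X$ and the $n\times2n$ matrices $(A\ B)$ and $(C\ D)$ all have norm at most $1-\eta$. Define
\[
M=\mat{C&0\\-A&I},\quad N=\mat{I&-D\\0&B},\quad V=\mat{I\\G},\quad \hat V=\mat{\hat G\\I},\quad W=(V\ \hat V).
\]
Both $N+M$ and $W$ are within $1-\eta$ of the identity. They are thus invertible, with $\|W\|\le2$ and $\|W^{-1}\|\le1/\eta$. The four equations for $G,X,\hat G,\hat X$ read $MV=NVX$ and $N\hat V=M\hat V\hat X$. Hence
\[(N\pm M)V=NV(I\pm X),\qquad (N\pm M)\hat V=M\hat V(\hat X\pm I).\]
Let $c(z)=(1-z)/(1+z)$. This involution exchanges the open unit disc and the open right half-plane. We obtain
\begin{equation}\label{eq:Z}
Z:=(N+M)^{-1}(N-M)=W\diag\bigl(c(X),-c(\hat X)\bigr)W^{-1}.
\end{equation}

\emph{Step 2: the circuit.}
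Let $J(\zeta)=(\zeta+\zeta^{-1})/2$. The circuit computes $Z$ from $M$ and $N$, and continues as follows.
\begin{enumerate}
\item[(a)] For $j=h-1,\dots,0$, replace $Z$ by $\eps_jJ(Z)$.
\item[(b)] Replace $Z$ by $J(Z)$, $t$ times, where $t\ge1$ is chosen below.
\item[(c)] Let $H_1,H_2$ be the upper-left and lower-left blocks of $(I+Z)/2$. Output $\tilde G=H_2H_1^{-1}$.
\end{enumerate}
The map $J$ is odd and preserves the open right half-plane. So all inverses in (a) and (b) exist, and we can follow the two blocks of~\eqref{eq:Z} separately.

\emph{Step 3: the effect of (a).}
Let
\[S_j=\{\zeta\in\mathbb C\mid \re\zeta\ge|\zeta|/K\ \text{ and }\ \eps_j/K\le|\zeta|\le K/\eps_j\}.\]
Let $\mu$ be an eigenvalue of $X$ or $\hat X$. Then $\eta/2\le|c(\mu)|\le2/\eta$, and Lemma~\ref{lem:eig} gives
\[\frac{\re c(\mu)}{|c(\mu)|}=\frac{1-|\mu|^2}{|1+\mu|\,|1-\mu|}\ge\frac{1-|\mu|}{|1-\mu|}\ge\frac1K.\]
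So $c(\mu)\in S_h$. Next let $\zeta\in S_{j+1}$ and $b=(|\zeta|+|\zeta|^{-1})/2$. We have $\re J(\zeta)=b\re\zeta/|\zeta|\ge b/K$, as well as $|J(\zeta)|\le b$ and $1\le b\le K/\eps_j^2$. Therefore $\eps_jJ(\zeta)\in S_j$. Finally, every $\zeta\in S_0$ satisfies
\[1-|c(\zeta)|^2=\frac{4\re\zeta}{|1+\zeta|^2}\ge\frac{4|\zeta|}{K(1+|\zeta|)^2}\ge\frac1{2K^2}.\]

Let $f$ be the composition of the scalar maps in (a), and let $\phi=c\circ f\circ c$. After (a), the two blocks are $c(Y)$ and $-c(\hat Y)$, where $Y=\phi(X)$ and $\hat Y=\phi(\hat X)$. We have just shown that $Y$ and $\hat Y$ have spectral radius at most $1-1/(4K^2)$. This bound no longer depends on $\eta$. Moreover, $\phi$ is a holomorphic self-map of the unit disc, so its Taylor coefficients have modulus at most $1$. Hence $\|Y\|$ and $\|\hat Y\|$ are at most $\sum_j(1-\eta)^j=1/\eta$.

\emph{Step 4: the effect of (b) and (c).}
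Since $c(J(\zeta))=-c(\zeta)^2$, the blocks after (b) are $c(-Y^{2^t})$ and $-c(-\hat Y^{2^t})$. Apply~\eqref{eq:power} with $H=1/\eta$ and $\kappa=1/(8K^2)$. For some $t=O(h+\ell+n\log n)$, both powers have norm at most $\eta\eps_\ell/32$. We also have $\|c(-U)-I\|\le4\|U\|$ whenever $\|U\|\le1/2$. Thus $(I+Z)/2$ is within $\eps_\ell/8$ of
\[W\diag(I,0)W^{-1}=V(I-\hat GG)^{-1}\mat{I&-\hat G}.\]
So $H_1$ and $H_2$ are within $\eps_\ell/8$ of $(I-\hat GG)^{-1}$ and $G(I-\hat GG)^{-1}$ respectively. As $\|I-\hat GG\|\le2$, the matrix $H_1$ is invertible and $\|H_1^{-1}\|\le4$. We conclude that
\[\|\tilde G-G\|\le\|H_2-GH_1\|\,\|H_1^{-1}\|\le\eps_\ell.\qedhere\]
\end{proof}

\subsection{Verifying compressed strategies}\label{sec:comp}

\begin{theorem}\label{thm:ver}
For both objectives, verification of compressed strategies reduces to $\PosSLP$, in bounded and unbounded OC-MDPs. In particular, this holds for OEISs and CISs.
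\end{theorem}
\begin{proof}
Take $\gamma$ and $\eta$ from Lemma~\ref{lem:kill}. It suffices to build a circuit that approximates $\val(\eta)$ within $\gamma$. If $r$ is finite, Lemma~\ref{lem:eqs} and~\eqref{eq:val} give a circuit for $\val(\eta)$ itself.

Otherwise, write the template as $uu'v^\omega$ with $|u|=k_0$, and let $G=A_{v^\omega}$. By Lemma~\ref{lem:eqs},
\[A_{u'v^\omega}=A_{u'}+B_{u'}G(I-D_{u'}G)^{-1}C_{u'},\qquad X^-_{u,u'v^\omega}=(I-D_uA_{u'v^\omega})^{-1}C_u.\]
Both inverses have norm at most $1/\eta$. An error $e\le\eta^3/8$ in $G$ thus keeps them defined. It causes an error of at most $4e/\eta^2$ in the first matrix and $8e/\eta^4$ in the second. We apply Theorem~\ref{thm:circ} with $\eps_\ell\le\gamma\eta^4/8$.
\end{proof}

A probabilistic one-counter automaton becomes an OC-MDP with one action per state once an intermediate state is inserted on each transition. This gives the following bound for the decision problem of~\cite{EWY}.

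\begin{corollary}
Deciding whether a probabilistic one-counter automaton, or a discrete-time quasi-birth-death process, terminates in a given state with probability at least $\theta$ reduces to $\PosSLP$.
\end{corollary}

\subsection{Verifying open-ended interval strategies}\label{sec:oeis}

For OEISs we can arrange that only explicit matrices are raised to large powers. A number is \emph{presented} if it is given as a quotient of two power products. A matrix is presented if its entries are. For example, $\eps_h=(1/2)^{2^h}$ is presented.

\begin{lemma}\label{lem:closure}
The sum and product of two presented matrices, and the inverse of an invertible one, can be presented in polynomial time.
\end{lemma}
\begin{proof}
Rectangular factors with exponent one can be allowed in power products, by padding with zeros. Let $x=\alpha M_1^{e_1}\cdots M_d^{e_d}\beta$, and let $\mathbf e_i$ be the $i$th unit column. Then
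\[I+x\,\mathbf e_i\mathbf e_j^\top=\mat{I&\mathbf e_i\alpha}\diag(I,M_1)^{e_1}\cdots\diag(I,M_d)^{e_d}\mat{I\\\beta\mathbf e_j^\top}.\]
Consider a branching program whose edges are labelled by power products. Its value is an entry of a product of such matrices, one per edge in topological order. So it is a power product. This covers sums of products and determinants. We conclude by clearing denominators and using Cramer's rule.
\end{proof}

Each application may increase sizes polynomially, so we nest only a bounded number of them.

\begin{theorem}\label{thm:oeis}
For both objectives, verification of OEISs reduces to $\PowProd$, in bounded and unbounded OC-MDPs.
\end{theorem}
\begin{proof}
We take $\eta=0$ until Step~5.

\emph{Step 1: cutting the template into pieces.}
A rule induces a finite Markov chain on $Q$ with weighted edges. Call a state a \emph{trap} for the rule if it lies in a bottom strongly connected component (BSCC) whose cycles all have weight zero. From a trap, the level changes by less than $n$ as long as the rule is in force.

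Cut the template at $k_0$. From each resulting block $a^m$, split off the first $n$ letters one by one, and also the last $n$ if $m$ is finite. If $m\le2n$, split off all letters. In what remains, the \emph{middle part}, we kill the process when it is in a trap. This preserves the value, since such a play would never leave the block. We now have polynomially many \emph{pieces}: single letters, whose exit matrices are computable in polynomial time, and middle parts.

Fix a middle part, and let $P_{-1},P_0,P_1$ be its matrices with the rows of traps set to zero. They define a walk on $Q\times\IZ$. Every finite closed set of configurations contains a trap. So this walk almost surely dies or leaves any given finite range of levels. Call a sequence of vectors \emph{harmonic} if
\[f_j=P_{-1}f_{j-1}+P_0f_j+P_1f_{j+1}\]
at all interior indices. A harmonic sequence $f_0,\dots,f_{m+1}$ is then determined by its two ends, and
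\begin{equation}\label{eq:harm}
f_1=A_{a^m}f_0+B_{a^m}f_{m+1},\qquad f_m=C_{a^m}f_0+D_{a^m}f_{m+1}.
\end{equation}

\emph{Step 2: finite middle parts.}
Harmonicity reads $Ny_j=My_{j-1}$, where now
\[y_j=\mat{f_j\\f_{j+1}},\qquad N=\mat{I&0\\0&P_1},\qquad M=\mat{0&I\\-P_{-1}&I-P_0}.\]
The polynomial $\chi(z)=\det(zN-M)=\det(P_{-1}+z(P_0-I)+z^2P_1)$ is not zero. Otherwise the last matrix would have a non-zero polynomial vector in its kernel. The coefficients of this vector, read backwards, would form a non-zero harmonic sequence on $\IZ$ with finite support, contradicting Step~1.

Pick $t\in\{0,\dots,2n\}$ with $\chi(t)\ne0$. As is customary for descriptor systems~\cite{NWL}, let $E=(tN-M)^{-1}N$ and $F=(tN-M)^{-1}M=tE-I$. These explicit matrices commute, and the recurrence becomes $Ey_j=Fy_{j-1}$. For every vector $x$, it is solved on $0\le j\le m$ by $y_j=F^jE^{m-j}x$.

The linear map $x\mapsto(f_0,f_{m+1})$ is injective, hence bijective. Indeed, if both ends vanish, then all $y_j$ vanish and $x=(tE-F)^mx=0$. This map and the map $x\mapsto(f_1,f_m)$ consist of rows of $E^m$ and $F^m$. By~\eqref{eq:harm} and Lemma~\ref{lem:closure}, we can present the exit matrices of $a^m$.

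\emph{Step 3: describing the infinite middle part.}
Let $G=A_{a^\omega}$, and let $\mathcal V$ be the space of all pairs $(x,Gx)$. Let $\mathcal S$ be the space of initial pairs $(f_0,f_1)$ of the harmonic sequences $(f_j)_{j\ge0}$ that tend to $0$. Letting $m\to\infty$ in~\eqref{eq:harm} shows that $\mathcal S\subseteq\mathcal V$.

Let $R$ be a BSCC without traps, and let $p_R\in\{1,\dots,n\}$ be the greatest common divisor of its cycle weights. Label $R$ with residues modulo $p_R$ so that each edge adds its weight to the label. The difference between level and label, modulo $p_R$, splits $R\times\IZ$ into $p_R$ closed \emph{classes}. For a class $\mathcal K$, let $f^{\mathcal K}_j(q)$ be the probability that the walk from $(q,j)$ enters $\mathcal K$. This is a harmonic sequence of period $p_R$, computable in polynomial time from a finite Markov chain.

Call the classes of $R$ \emph{descending} if the stationary mean weight of $R$ is at most zero. In that case the level is almost surely unbounded below. Indeed, its increments between visits to a fixed state are independent and identically distributed, have non-positive mean, and are not identically zero. Hence $f_1^{\mathcal K}=Gf_0^{\mathcal K}$ for descending $\mathcal K$.

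We claim that these pairs $(f_0^{\mathcal K},f_1^{\mathcal K})$ span $\mathcal V$ together with $\mathcal S$. Let $f_j=G^jx$, which is harmonic. As $G$ is substochastic, the limits $f'_j=\lim_if_{j+ip}$ exist for a suitable common multiple $p$ of the $p_R$. The sequence $f'$ is harmonic with period $p$, and $f-f'$ tends to $0$. We view $f'$ as a harmonic function of the finite chain on $Q\times\IZ/p\IZ$, whose recurrent components are the images of the classes. So $f'=\sum_{\mathcal K}\lambda_{\mathcal K}f^{\mathcal K}$, where $\lambda_{\mathcal K}$ is the constant value of $f'$ on $\mathcal K$. If $\mathcal K$ is not descending, the probability of terminating from $(q,j)\in\mathcal K$ tends to $0$ as $j\to\infty$. Thus $\lambda_{\mathcal K}=0$, which proves the claim.

\emph{Step 4: approximating $G$.}
To each eigenvalue $e$ of $E$ associate $z=(te-1)/e$, which is $\infty$ or a root of $\chi$. Solving the recurrence on each generalised eigenspace of $E$ shows that $\mathcal S$ is the sum of those with $|z|<1$. Let $\Pi$ be the real projection onto $\mathcal S$ along the others. For finite $z$, the number $1-z\bar z$ is a root of an integer polynomial of polynomial degree and bit-size. So we can compute a rational $\rho\in(0,1)$ of polynomial bit-size such that $|z|<1$ implies $|z|\le\rho^2$.

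Let $U$ act as $(\rho E)^{-1}F$ on $\mathcal S$ and as $\rho F^{-1}E$ on $\ker\Pi$. Then $\sr(U)\le\rho$. The matrix
\[\Pi_m=(\rho E)^m\bigl((\rho E)^m+F^m\bigr)^{-1}\]
can be presented, and $\Pi_m-\Pi=(I-2\Pi)U^m(I+U^m)^{-1}$. The entries of $\Pi$ and $U$ are definable. Indeed, these are the only real matrices that commute with $E$ and with each other and satisfy
\[\Pi^2=\Pi,\qquad(\rho EU-F)\Pi=0,\qquad(FU-\rho E)(I-\Pi)=0,\qquad\sr(U)<1.\]
By Lemma~\ref{lem:sep} and~\eqref{eq:power}, $\|\Pi_m-\Pi\|\le\eps_\ell$ for some $m$ whose bit-size is polynomial in $\ell$ and the input size.

Form a matrix from the columns of $\Pi$ and the pairs $(f^{\mathcal K}_0,f^{\mathcal K}_1)$ of the descending classes. Let $R_1$ and $R_2$ be its upper and lower halves. By Step~3, its column space is $\mathcal V$. So $R_1$ has rank $n$ and $G=R_2R_1^\top(R_1R_1^\top)^{-1}$. All factors have definable entries, hence at most doubly exponential norms. Replacing $\Pi$ by $\Pi_m$ therefore presents $G$ up to an error $\eps_\ell$, in time polynomial in $\ell$ and the input size.

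\emph{Step 5: assembling the pieces.}
Observe the process initially and whenever it enters a new piece. We get a finite chain with at most $2n$ states per piece. Its substochastic matrix $P$ and its vector $b$ of one-step goal probabilities are read off the exit matrices. Let $\val'(\eta)$ be the entry of $\sum_j(1-\eta)^jP^jb$ at the initial configuration, so that $\val'(0)=\val(0)$.

This vector is the least solution of $x=b+(1-\eta)Px$. The proofs of Theorem~\ref{thm:formula} and Lemma~\ref{lem:kill} thus apply to $\val'$, and provide $\gamma$ and $\eta$. The sum equals $(I-(1-\eta)P)^{-1}b$, and this inverse has norm at most $1/\eta$. Steps~2 and~4 therefore let us present a number $y$ within $\gamma$ of $\val'(\eta)$. We present $y-\theta+3\gamma$ and output the product of its numerator and denominator.
\end{proof}

\section{Realisability}\label{sec:real}

For pure strategies it suffices to guess and verify. For randomised ones, we use that the formula of Theorem~\ref{thm:formula} is existential.

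\begin{theorem}\label{thm:real}
For both objectives, fixed-template and parameterised realisability are in $\ETR$ for randomised strategies and in $\NP^{\PosSLP}$ for pure strategies. For pure OEISs they are in $\NP^{\PowProd}$.
\end{theorem}
\begin{proof}
In the parameterised case we first guess the template. It has polynomial size because the bound on $d$ is unary. For pure strategies, we then guess the rules and make one oracle query, by Theorem~\ref{thm:ver} or~\ref{thm:oeis}. For randomised strategies, we output the sentence
\[\exists\mathbf z\,\exists y\ \bigl(\text{$\mathbf z$ is a family of rules}\ \wedge\ \Phi(\mathbf z,0,y)\ \wedge\ y\ge\theta\bigr).\]
This is a non-deterministic reduction to the existential theory of the reals.
\end{proof}

\section{Lower bounds}\label{sec:low}

We treat realisability in Section~\ref{sec:lowreal} and verification in Section~\ref{sec:lowver}. In both constructions all weights are $-1$ and the target is absorbing. The two objectives then coincide: the target must be reached within $k_0$ steps. Levels above $k_0$ are never visited, so the results hold for $r=k_0+1$ and for $r=\infty$, and for OEISs as well as CISs.

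\subsection{Hardness of realisability}\label{sec:lowreal}

We represent each variable of a polynomial by the choice made in one state. To evaluate a monomial, the process must remember the outcomes of several visits to such states, without the strategy seeing them. We store these outcomes in the elapsed time. A deadline can only reward short durations, so we add the polynomial as a perturbation of a decreasing linear reward. The expectation of the linear part will not depend on the strategy.

\begin{theorem}\label{thm:realhard}
For both objectives, fixed-template and parameterised realisability are $\ETR$-hard for randomised strategies and $\NP$-hard for pure strategies. This holds for a single interval and $k_0$ in unary.
\end{theorem}
\begin{proof}
Let $f(x_1,\dots,x_s)$ be a non-negative rational polynomial of degree at most four. Deciding whether $f$ has a zero in $[0,1]^s$ is $\ETR$-hard. Indeed, solving equations of the forms $x=1$, $x+y=z$ and $xy=1$ over $[1/2,2]$ is $\ETR$-complete~\cite{AAM}, and we can rescale and take a sum of squares. Deciding whether $f$ has a zero in $\{0,1\}^s$ is $\NP$-hard, by summing the squares of the equations of an exact cover instance.

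\emph{Encoding $f$.}
Let $b=4(3s)^4+1$ and $d_j=j+j^2b+j^3b^2+j^4b^3$ for $1\le j\le3s$. These numbers are increasing and polynomial in $s$. Let $W=4d_{3s}$. The base-$b$ digits of $d_{j_1}+\dots+d_{j_4}$ are the first four power sums of $j_1,\dots,j_4$. By Newton's identities, the sum determines these indices up to order.

Set $x_0=1$ and write $f=\sum c_{i_1i_2i_3i_4}x_{i_1}x_{i_2}x_{i_3}x_{i_4}$, with coefficients symmetric in the indices $i_1,\dots,i_4\in\{0,\dots,s\}$. Let $\xi_0(j)=1$. For $i\ge1$, let $\xi_i(j)=s$ if $j=3i-1$, and $\xi_i(j)=0$ otherwise. By symmetry,
\[\psi(d_{j_1}+\dots+d_{j_4})=\sum c_{i_1i_2i_3i_4}\,\xi_{i_1}(j_1)\cdots\xi_{i_4}(j_4)\]
is well defined. Extend $\psi$ by zero to $\{0,\dots,W\}$, and scale $f$ by a positive constant so that $|\psi|\le1/2$. Then
\[\varphi(m)=1-\frac{m+1+\psi(m)}{W+2}\]
is non-increasing on $\{0,\dots,W\}$ with values in $(0,1)$. So there is a random variable $\Delta\in\{0,\dots,W+1\}$ with $\Pr(\Delta\le W-m)=\varphi(m)$ for $0\le m\le W$.

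\emph{The OC-MDP.}
Let $H=W+1$ and $k_0=4H+W+1$. From $q_0$, with probability $1/2$, the process \emph{exits}: it samples $\Delta$ and reaches the target in exactly $1+\Delta$ steps. Otherwise it starts a \emph{round} by moving to a uniformly chosen state among $q_1,\dots,q_s$.

State $q_i$ has two actions. The first gives the outcome $j=3i-1$. The second gives $j=3i-2$ or $j=3i$, with probabilities chosen so that $d_j$ has mean $d_{3i-1}$. A deterministic path then leads back to $q_0$, so that the round lasts exactly $H+d_j$ steps. No other state offers a choice. The construction takes polynomial time.

\emph{Correctness.}
A single-interval strategy is a vector $x\in[0,1]^s$, where $x_i$ is the probability of the first action in $q_i$. It is pure exactly when $x\in\{0,1\}^s$.

With probability $15/16$ the exit occurs after at most three rounds. The target is then reached within $3H+2W+2=k_0$ steps. Five rounds take more than $5H=k_0$ steps. With probability $1/32$ there are exactly four rounds. Their outcomes $j_1,\dots,j_4$ are independent, and the target is reached in time if and only if $\Delta\le W-S$, where $S=d_{j_1}+\dots+d_{j_4}$.

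In each round $\mathbb E[\xi_i(j)]=x_i$, so $\mathbb E[\psi(S)]=f(x)$. The mean $\bar S=\frac4s\sum_id_{3i-1}$ of $S$ does not depend on $x$. The value is therefore
\[\frac{15}{16}+\frac{\mathbb E[\varphi(S)]}{32}=\theta-\frac{f(x)}{32(W+2)},\qquad\text{where}\quad\theta=\frac{31}{32}-\frac{\bar S+1}{32(W+2)}.\]
It is at least $\theta$ if and only if $f(x)=0$. For the parameterised problems, we allow one interval and bound finite lengths by $k_0$.
\end{proof}

Together with Theorem~\ref{thm:real}, this shows that every randomised realisability problem of~\cite{AMNR} is $\ETR$-complete.

\subsection{Hardness of verification}\label{sec:lowver}

A pure strategy can feed a word to a weighted automaton. We simulate signed weights by probabilities, in the spirit of~\cite{Turakainen}. We encode circuits by the matrices of Ben-Or and Cleve~\cite{BC}, as is done for compressed word problems~\cite{Lohrey}.

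\begin{theorem}\label{thm:verhard}
For both objectives, verification is $\PowProd$-hard for pure OEISs and pure CISs, and $\PosSLP$-hard for pure compressed strategies.
\end{theorem}
\begin{proof}
Consider a compressed word $a_1\cdots a_m$, a rational $s\times s$ matrix $M_a$ for each letter, a row $\alpha$ and a column $\beta$. Let $x=\alpha M_{a_1}\cdots M_{a_m}\beta$. We reduce the question whether $x\ge0$ to verification.

Add a first letter with matrix $\mathbf e_1\alpha$ and a last letter with matrix $\beta\mathbf e_1^\top$. Scale all matrices to norm at most $1$, which multiplies $x$ by some $\lambda>0$. The states are the pairs $(i,\sigma)$ with $1\le i\le s$ and $\sigma=\pm1$, together with a target and a sink. The initial state is $(1,+1)$. In $(i,\sigma)$, action $a$ leads to $(j,\sigma\cdot\operatorname{sign}M_a[i,j])$ with probability $|M_a[i,j]|$. The remaining probability is shared equally between $(1,+1)$ and $(1,-1)$. One more action leads to the target if $\sigma=+1$ and to the sink otherwise.

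Action $a$ multiplies the row vector $(\Pr(i,+1)-\Pr(i,-1))_i$ by $M_a$. Playing the extended word and then the additional action thus reaches the target with probability $(1+\lambda x)/2$. We take $\theta=1/2$ and $k_0=m+3$. The strategy is this sequence of actions read backwards. For a power product, it is an interval strategy.

Now consider a division-free circuit with output $y$, and extend it to compute $y-1$. For distinct $i,j\in\{1,2,3\}$, let $T_{ij}(x)=I+x\,\mathbf e_i\mathbf e_j^\top$. If $k$ is the third index, then
\[T_{ij}(x+x')=T_{ij}(x)T_{ij}(x'),\qquad T_{ij}(xx')=T_{ik}(x)T_{kj}(x')T_{ik}(-x)T_{kj}(-x').\]
Take the matrices $T_{ij}(\pm1)$ as letters, and one non-terminal for each $T_{ij}(\pm x)$ with $x$ the value of a gate. The identities give a grammar of linear size for a word with product $T_{12}(y-1)$. Its $(1,2)$ entry is non-negative if and only if $y>0$.
\end{proof}

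\begin{thebibliography}{99}\small
\bibitem{AAM} M.~Abrahamsen, A.~Adamaszek, T.~Miltzow. The art gallery problem is $\exists\mathbb R$-complete. STOC 2018.
\bibitem{AMNR} M.~Ajdar\'ow, J.~C.~A.~Main, P.~Novotn\'y, M.~Randour. Taming infinity one chunk at a time: concisely represented strategies in one-counter MDPs. arXiv:2503.00788, 2025.
\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, P.~B.~Miltersen. On the complexity of numerical analysis. SIAM J.\ Comput.\ 38, 2009.
\bibitem{BPR} S.~Basu, R.~Pollack, M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Second edition, Springer, 2006.
\bibitem{BC} M.~Ben-Or, R.~Cleve. Computing algebraic formulas using a constant number of registers. SIAM J.\ Comput.\ 21, 1992.
\bibitem{BBEKW} T.~Br\'azdil, V.~Bro\v zek, K.~Etessami, A.~Ku\v cera, D.~Wojtczak. One-counter Markov decision processes. SODA 2010.
\bibitem{BX} R.~Byers, H.~Xu. A new scaling for Newton's iteration for the polar decomposition and its backward stability. SIAM J.\ Matrix Anal.\ Appl.\ 30, 2008.
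\bibitem{EHM} J.~Erickson, I.~van der Hoog, T.~Miltzow. Smoothing the gap between NP and $\exists\mathbb R$. FOCS 2020.
\bibitem{EKL} J.~Esparza, S.~Kiefer, M.~Luttenberger. Computing the least fixed point of positive polynomial systems. SIAM J.\ Comput.\ 39, 2010.
\bibitem{ESY} K.~Etessami, A.~Stewart, M.~Yannakakis. Polynomial time algorithms for multi-type branching processes and stochastic context-free grammars. STOC 2012.
\bibitem{EWY} K.~Etessami, D.~Wojtczak, M.~Yannakakis. Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and pushdown systems. Perform.\ Eval.\ 67, 2010.
\bibitem{EY} K.~Etessami, M.~Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. J.\ ACM 56, 2009.
\bibitem{GOW} E.~Galby, J.~Ouaknine, J.~Worrell. On matrix powering in low dimensions. STACS 2015.
\bibitem{Higham} N.~J.~Higham. \emph{Functions of Matrices: Theory and Computation}. SIAM, 2008.
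\bibitem{JKPW} S.~Junges, J.-P.~Katoen, G.~A.~P\'erez, T.~Winkler. The complexity of reachability in parametric Markov decision processes. J.\ Comput.\ Syst.\ Sci.\ 119, 2021.
\bibitem{KS} R.~B.~Kellogg, A.~B.~Stephens. Complex eigenvalues of a non-negative matrix with a specified graph. Linear Algebra Appl.\ 20, 1978.
\bibitem{Lohrey} M.~Lohrey. \emph{The Compressed Word Problem for Groups}. Springer, 2014.
\bibitem{MV} M.~Mahajan, V.~Vinay. Determinant: combinatorics, algorithms, and complexity. Chicago J.\ Theor.\ Comput.\ Sci., 1997.
\bibitem{Meiburg} A.~Meiburg. $\exists\mathbb R\subseteq\mathsf{CH}$. Preprint, arXiv:2610.10514, 2026.
\bibitem{NWL} R.~Nikoukhah, A.~S.~Willsky, B.~C.~Levy. Boundary-value descriptor systems: well-posedness, reachability and observability. Int.\ J.\ Control 46, 1987.
\bibitem{OpenAI} OpenAI. Existential--universal real sentences in the counting hierarchy. Preprint, github.com/openai/math, 2026.
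\bibitem{PB} J.~Piribauer, C.~Baier. Positivity-hardness results on Markov decision processes. TheoretiCS 3, 2024.
\bibitem{Redheffer} R.~Redheffer. On the relation of transmission-line theory to scattering and transfer. J.\ Math.\ and Phys.\ 41, 1962.
\bibitem{Roberts} J.~D.~Roberts. Linear model reduction and solution of the algebraic Riccati equation by use of the sign function. Int.\ J.\ Control 32, 1980.
\bibitem{SEY} A.~Stewart, K.~Etessami, M.~Yannakakis. Upper bounds for Newton's method on monotone polynomial systems, and P-time model checking of probabilistic one-counter automata. J.\ ACM 62, 2015.
\bibitem{Tiwari} P.~Tiwari. A problem that is easier to solve on the unit-cost algebraic RAM. J.\ Complexity 8, 1992.
\bibitem{Turakainen} P.~Turakainen. Generalized automata and stochastic languages. Proc.\ Amer.\ Math.\ Soc.\ 21, 1969.
\end{thebibliography}

\end{document}
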